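\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newcommand{\e}{{\mathrm e}}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Oh}{\mathcal O}
\newcommand{\Pf}{\Pi^{\mathrm f}}
\newcommand{\Ps}{\Pi^{\mathrm s}}
\newcommand{\Ef}{E^{\mathrm f}}
\newcommand{\Es}{E^{\mathrm s}}
\newcommand{\bc}{\mathbf c}
\newcommand{\bn}{\mathbf n}
\newcommand{\kc}{k^{\mathrm{cat}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Slow manifolds of reaction networks on all scales:\\ A necessary and sufficient tropical criterion}
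\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine the scales on which a chemical reaction network has an attracting slow manifold. For any system with monomial rates, in any dimension, Gaussian elimination on the stoichiometric matrix produces a decreasing sequence of \emph{tropical rates}. The ratio of two consecutive rates is the small parameter of the system. We prove that a gap in this sequence, a balance of the fast fluxes and a condition on eigenvalues give one invariant manifold across all scales, with estimates that do not depend on the rate constants. For well separated rate constants the three conditions are also necessary. In the tropical limit with generic exponents, the slow manifolds lie over a pure-dimensional polyhedral set, and on a dense part of it their existence is decided by the signs of finitely many determinants. If the fast reactions are complex balanced, then the eigenvalue condition is automatic and global slow manifolds follow from inequalities between tropical polynomials. As an application, we find the sharp condition for one enzyme with any number of competing substrates.
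\end{abstract}
\textit{Keywords:} Tropicalization, slow manifolds, GSPT, reaction networks, quasi-steady state
\newline
\textit{2020 Mathematics Subject Classification:} 34C45, 34E15, 37D10, 14T90, 92C45

\section{Introduction}

The concentrations and rate constants of a reaction network typically spread over many orders of magnitude. Model reduction exploits this by restricting the dynamics to a slow manifold. Geometric Singular Perturbation Theory (GSPT) \cite{fenichel} justifies the reduction once a small parameter and a scaling of the variables are given, but it does not supply them. Moreover, its conclusions hold on compact sets of the scaled variables, whereas a solution may pass through many scales.

Tropical geometry suggests candidates for the scalings. One asks that the dominant positive and negative terms in the equations for the fast species have the same order \cite{noel,soliman,sarantaris}. This is known as tropical equilibration. Kristiansen and Szmolyan \cite{ks} recently tested these candidates for the Michaelis--Menten reaction by blowup. They constructed a global slow manifold in three of the four generic parameter regimes. In the fourth, slowness is lost on an intermediate scale, although the equations are tropically equilibrated there and the eigenvalues of the Jacobian are widely separated. Neither of the two usual tests is therefore sufficient, and the authors of \cite{ks} call for a systematic approach to general systems.

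In this paper, we give such an approach for all systems of the form
\begin{equation}\label{eq:sys}
 \dot x=NJ(x),\qquad J_r(x)=k_rx^{y_r},\quad r=1,\dots,m,\qquad x\in(0,\infty)^n.
\end{equation}
Here $N\in\R^{n\times m}$ is the stoichiometric matrix, the $k_r>0$ are the rate constants, the $J_r$ are the fluxes, and the exponents $y_r$ are the rows of a matrix $Y\in\R^{m\times n}$. We assume nothing about $N$ and $Y$, so \eqref{eq:sys} includes every mass-action system and every polynomial system.

\begin{problem}\label{problem}
For which rate constants, and on which scales of the concentrations, does \eqref{eq:sys} have an attracting slow manifold? When do the pieces on different scales join into a global one?
\end{problem}

\subsection{Summary of main results}
We attach to each state a sequence of tropical rates $\lambda_1\ge\lambda_2\ge\cdots$. Each is the quotient of one flux and one concentration. Our main result, Theorem~\ref{thm:main}, shows that a slow manifold of codimension $q$ exists wherever $\lambda_{q+1}\ll\lambda_q$, the fast fluxes balance, and the Jacobian has $q$ eigenvalues that decay at rates comparable to $\lambda_1,\dots,\lambda_q$. One manifold serves all such states, and its relative errors are uniform in the rate constants. For well separated rate constants there are no other slow manifolds, in the sense of Definition~\ref{def:slow}.

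Theorem~\ref{thm:trop} turns this into a finite test in the tropical limit, which is a necessary and sufficient replacement for tropical equilibration. Theorem~\ref{thm:global} gives global slow manifolds for networks with a complex balanced fast part. Corollary~\ref{cor:enzyme} gives the sharp condition for an enzyme with any number of substrates.

\subsection{Outline}
In Section~\ref{sec:rates} we introduce the tropical rates, and in Section~\ref{sec:main} we state the results. Sections~\ref{sec:linear}--\ref{sec:converse} prove Theorem~\ref{thm:main}. The tropical classification is proved in Section~\ref{sec:trop} and the global results in Section~\ref{sec:global}. Section~\ref{sec:discussion} discusses the scope of the results and their relation to earlier work.

\section{Tropical rates}\label{sec:rates}
We use the coordinates $w=\log x$, so that distances measure relative errors. Put
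\[
 B=\diag(x)^{-1}N\diag(J),\qquad V=B\one,\qquad A=BY,
\]
where $\one=(1,\dots,1)^{\mathrm T}$. Then \eqref{eq:sys} becomes $\dot w=V(w)$. The matrix $A$ is the Jacobian of \eqref{eq:sys} conjugated by $\diag(x)$, and $DV=A-\diag(V)$.

Norms are Euclidean unless indicated, and $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values. Constants, including those implied by $\Oh$, $\lesssim$ and $\asymp$, depend only on $N$, $Y$ and a number $K$ introduced below. \emph{They never depend on $k$ or $x$.} The exponential of a vector is taken componentwise, and it acts as a diagonal matrix in products.

Let $d=\rank N$ and $\Delta_0=1$. For $1\le a\le d$ we define
\begin{equation}\label{eq:Delta}
 \Delta_a=\max\left\{\frac{\prod_{r\in R}J_r}{\prod_{i\in I}x_i}\,:\,\#I=\#R=a,\ \det N_{I,R}\ne0\right\},\qquad \lambda_a=\frac{\Delta_a}{\Delta_{a-1}},
\end{equation}
and we put $\lambda_a=0$ for $a>d$. We call the $\lambda_a$ the \emph{tropical rates}. Notice that $\log\Delta_a$ is a tropical polynomial in $(\log k,w)$.

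The rates are computed by elimination. Start with $N^{(1)}=N$. Among the nonzero entries of $N^{(a)}$, choose a position $(i_a,r_a)$ that maximizes $J_r/x_i$. Let $\bn_a$ be row $i_a$ of $N^{(a)}$, let $\bc_a$ be column $r_a$ divided by the pivot entry, and put $N^{(a+1)}=N^{(a)}-\bc_a\bn_a$. After $d$ steps, $N=\sum_a\bc_a\bn_a$. Define $L\in\R^{n\times d}$ and $U\in\R^{d\times m}$ by
\[
 L_{ia}=(\bc_a)_i\,\frac{x_{i_a}}{x_i},\qquad U_{ar}=(\bn_a)_r\,\frac{J_r}{J_{r_a}}.
\]

\begin{lemma}\label{lem:LU}
For arbitrary positive vectors $J$ and $x$, we have $\lambda_a=J_{r_a}/x_{i_a}$, $\lambda_1\ge\dots\ge\lambda_d$ and
\begin{equation}\label{eq:LU}
 B=L\Lambda U,\qquad\Lambda=\diag(\lambda_1,\dots,\lambda_d).
\end{equation}
The matrices $L$ and $U$ are bounded, $L$ has a bounded left inverse, and $U$ has a bounded right inverse. In particular, $\sigma_a(B)\asymp\lambda_a$.
\end{lemma}
\begin{proof}
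Put $\pi_a=J_{r_a}/x_{i_a}$. Then \eqref{eq:LU} holds with $\pi_a$ in place of $\lambda_a$. Only finitely many vectors $\bc_a,\bn_a$ can occur. By the choice of pivot, $x_{i_a}\le x_i$ on the support of $\bc_a$ and $J_r\le J_{r_a}$ on the support of $\bn_a$. Hence $L$ and $U$ are bounded. The pivot rows of $L$ and the pivot columns of $U$ form triangular matrices, with diagonal entries in a finite set of nonzero numbers. This gives the inverses.

If $N^{(a+1)}_{ir}\ne0$, then either $N^{(a)}_{ir}\ne0$, or both $N^{(a)}_{ir_a}$ and $N^{(a)}_{i_ar}$ are nonzero. In either case $J_r/x_i\le\pi_a$. Thus $\pi_{a+1}\le\pi_a$ and $\sigma_a(B)\asymp\pi_a$. The largest $a\times a$ minor of $B$ is comparable both to $\Delta_a$ and to $\sigma_1(B)\cdots\sigma_a(B)$, so $\Delta_a\asymp\pi_1\cdots\pi_a$. Raising all $J_r$ and $x_i$ to the power $t$ changes neither the pivots nor the implied constants. Letting $t\to\infty$ gives $\Delta_a=\pi_1\cdots\pi_a$.
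\end{proof}

\subsection{The tropical limit}\label{sec:limit}
As in \cite{sarantaris,ks}, consider the scaling
\begin{equation}\label{eq:scaling}
 k=\e^{\kappa/\epsilon}\bar k,\qquad x=\e^{u/\epsilon}X,\qquad\epsilon\to0,
\end{equation}
with positive vectors $\bar k$ and $X$. The fluxes have the exponents $j=\kappa+Yu$. We run the elimination with pivots that maximize $j_r-u_i$, breaking ties in any way. Put $\ell_a=j_{r_a}-u_{i_a}$, and $\ell_a=-\infty$ for $a>d$. Let $\bar\bn_a$ retain the entries of $\bn_a$ with $j_r=j_{r_a}$, and let $\bar\bc_a$ retain the entries of $\bc_a$ with $u_i=u_{i_a}$. All other entries are set to zero. Then \eqref{eq:sys} takes the form
\begin{equation}\label{eq:normal}
 \dot X=\sum_{a=1}^d\e^{\ell_a/\epsilon}\,(\bar\bc_a+o(1))\,(\Phi_a(X)+o(1)),\qquad \Phi_a(X)=\sum_r(\bar\bn_a)_r\bar k_rX^{y_r}.
\end{equation}
We put $G_{ab}(X)=D\Phi_a(X)\bar\bc_b$. For each value $\ell$ among $\ell_1,\dots,\ell_d$ we define the polynomial
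\[
 \Psi_\ell(z)=\det\left(z\,\delta_{ab}\,1_{\{\ell_a=\ell\}}-G_{ab}(X)\right)_{a,b\,:\,\ell_a,\ell_b\ge\ell}.
\]

\subsection{A first example}\label{sec:example}
Consider the Michaelis--Menten reaction in the concentrations $(s,e,c)$ of substrate, free enzyme and complex. The fluxes are $J_1=k_1es$, $J_{-1}=k_{-1}c$ and $J_2=k_2c$. Put $b=\min(e,c)$ and $K_M=(k_{-1}+k_2)/k_1$. On the quasi-steady-state curve, given by $J_1=J_{-1}+J_2$ and $e+c=e_0$, we have $\Delta_1=J_1/\min(s,b)$ and $\Delta_2=J_1J_2/(sb)$. Hence
\begin{equation}\label{eq:mm}
 \frac{\lambda_2}{\lambda_1}=\frac{k_2}{k_{-1}+k_2}\,\min\left(\frac sb,\frac bs\right).
\end{equation}
As $s$ increases, $b/s$ decreases from $e_0/K_M$ to $0$. Thus \eqref{eq:mm} is uniformly small in the cases (i), (ii) and (iii$1$) of \cite{ks}. In their case (iii$2$), where $k_{-1}\ll k_2\ll k_1e_0$, it is of order one precisely for $s\asymp\sqrt{e_0K_M}$. This is the scale on which \cite{ks} finds regular flow. The tropical rates therefore detect the failure that the eigenvalues miss.

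\section{Main results}\label{sec:main}
Throughout, we fix $q$ with $1\le q\le\min(d,n-1)$.

\begin{definition}\label{def:slow}
A locally invariant $C^1$ submanifold $M$ of codimension $q$ is a \textnormal{$(K,\eta)$-slow manifold} if the following holds at each of its points. There are a number $\lambda>0$ and an $A$-invariant splitting $\R^n=\Ef\oplus\Es$, with $\dim\Ef=q$ and projections $\Pf,\Ps$ of norm at most $K$, such that
\begin{enumerate}
\item[\textnormal{(S1)}] $|V|\le\eta\lambda$, $|A\Ps|\le\eta\lambda$, and $|\Pf v|\le\eta|v|$ for all $v$ tangent to $M$;
\item[\textnormal{(S2)}] $|(z-A|_{\Ef})^{-1}|\le K/(|z|+\lambda)$ for all $z$ with $\Re z\ge0$.
\end{enumerate}
\end{definition}

This is a scale-free form of Fenichel's hypotheses. Condition (S2) says that the normal directions relax at a rate of order $\lambda$ or faster, possibly on many different time scales. Condition (S1) says that no concentration changes appreciably during this relaxation. A Fenichel manifold of a compact, attracting, normally hyperbolic critical manifold in $\{X>0\}$, for any scaling \eqref{eq:scaling}, satisfies the definition with $K$ fixed and $\eta\to0$.

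Let $Z(K,\eta)$ be the set of points $w\in\R^n$ that satisfy the following gap, equilibration and hyperbolicity conditions:
\begin{enumerate}
\item[(G)] $\lambda_{q+1}\le\eta\lambda_q$;
\item[(E)] $|V-Bv|\le\eta\lambda_q$ for some $v\in\R^m$ with $|v|\le\eta$;
\item[(H)] $A$ has eigenvalues $\mu_1,\dots,\mu_q$, counted with multiplicity, with $\Re\mu_a\le-\lambda_a/K$.
\end{enumerate}
Given (G), and up to a constant factor in $\eta$, condition (E) is equivalent to
\begin{equation}\label{eq:E}
 |U_a\one|\le\eta,\qquad a=1,\dots,q,
\end{equation}
where $U_a$ is row $a$ of $U$. For one direction, apply the left inverse of $L$ to $V-Bv$. For the other, solve $Uv=(U_1\one,\dots,U_q\one,0,\dots,0)^{\mathrm T}$ with the right inverse of $U$.

A converse requires some genericity, since two fast reactions could cancel exactly. For a partition $\mathcal P$ of $\{1,\dots,m\}$, let $\R^{\mathcal P}$ be the space of vectors that are constant on its blocks, and put $H_{\mathcal P}=\im Y+\R^{\mathcal P}$. We call $k$ \emph{$C$-separated} if $\dist(\log k,H_{\mathcal P})\ge C$ for every $\mathcal P$ with $H_{\mathcal P}\ne\R^m$.

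\begin{theorem}\label{thm:main}
For every $N$, $Y$ and $K\ge1$ there are $C,\delta,\eta_0>0$ such that the following holds for all rate constants $k$ and all $0<\eta\le\eta_0$.
\begin{enumerate}
\item[\textnormal{(a)}] There is a $(C,C\eta)$-slow manifold $M$ that passes within distance $C\eta$ of every point of $Z(K,\eta)$. On $M$ we have $|V|\le C\lambda_{q+1}$. If $p\in Z(K,\eta)$ and $|w(0)-p|\le\delta$, then
\begin{equation}\label{eq:attr}
 \dist(w(t),M)\le C\e^{-\lambda_q(p)t/(2K)}\dist(w(0),M)\quad\text{for }0\le t<\delta/\lambda_{q+1}(p).
\end{equation}
\item[\textnormal{(b)}] If $k$ is $C$-separated, then every $(K,\eta)$-slow manifold is contained in $Z(C,C\eta)$.
\end{enumerate}
\end{theorem}

The set $Z(K,\eta)$ need not be bounded, and the pivots may change along it. Next, consider the limit \eqref{eq:scaling}. We say that there is a \emph{slow manifold at $(u,X)$} if, for some fixed $K$ and some $\eta_\epsilon\to0$, there are $(K,\eta_\epsilon)$-slow manifolds through points $x=\e^{u/\epsilon}X_\epsilon$ with $X_\epsilon\to X$. We define
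\[
 \mathcal T=\left\{u\in\R^n\,:\,\ell_q>\ell_{q+1},\ \text{and }\bar\bn_1f=\dots=\bar\bn_qf=0\text{ for some }f\in(0,\infty)^m\right\}.
\]

\begin{theorem}\label{thm:trop}
Let $\kappa$ lie outside a finite union of proper linear subspaces of $\R^m$, determined by $N$ and $Y$. Then the following holds for every $\bar k$.
\begin{enumerate}
\item[\textnormal{(a)}] There is a slow manifold at $(u,X)$ if and only if
\begin{enumerate}
\item[\textnormal{(T1)}] $\ell_q>\ell_{q+1}$;
\item[\textnormal{(T2)}] $\Phi_1(X)=\dots=\Phi_q(X)=0$;
\item[\textnormal{(T3)}] for each $\ell\in\{\ell_1,\dots,\ell_q\}$, the polynomial $\Psi_\ell$ has degree $\#\{a:\ell_a=\ell\}$, and all its roots have negative real part.
\end{enumerate}
\item[\textnormal{(b)}] Conditions \textnormal{(T1)} and \textnormal{(T2)} hold for some $X$ if and only if $u\in\mathcal T$. These $X$ then form a connected manifold of dimension $n-q$.
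\item[\textnormal{(c)}] The set $\mathcal T$ is a finite union of relatively open polyhedra, and it is empty or of pure dimension $n-q$. For $u$ in an open and dense subset of $\mathcal T$, condition \textnormal{(T2)} is equivalent to a binomial system, and at each of its solutions \textnormal{(T3)} is equivalent to
\begin{equation}\label{eq:sign}
 (-1)^l\det\Big(\sum_r(\bar\bn_a)_r\,f_r\,Y_{ri_b}\Big)_{a,b\le l}>0,\qquad l=1,\dots,q.
\end{equation}
Here $f$ is any vector as in the definition of $\mathcal T$.
\end{enumerate}
\end{theorem}

Notice that \eqref{eq:sign} involves neither $X$ nor $\bar k$. Away from a lower-dimensional part of $\mathcal T$, the existence of a slow manifold on the scale $u$ is thus decided by one elimination, one linear program and $q$ signs.

We turn to the second question in Problem~\ref{problem}. Let $\mathcal X$ be the positive part of an affine subspace whose direction contains $\im N$, for example a compatibility class or the whole orthant. A \emph{global slow manifold} in $\mathcal X$ is a nonempty open subset of $M\cap\mathcal X$, with $M$ a slow manifold, that is closed in the orthant. It is then invariant.

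Suppose that a subset $\mathcal F$ of the reactions forms a complex balanced mass-action system whose reaction vectors span a space $S$ of dimension $q$. That is, column $r\in\mathcal F$ of $N$ is $y_r'-y_r$, and at some positive state the fluxes form a circulation on the graph with edges $y_r\to y_r'$. Let $\mathcal C$ be the set of positive equilibria of this subsystem. By \cite{hj}, the fluxes form a circulation at every point of $\mathcal C$, the set $\log\mathcal C$ is a translate of $S^\perp$, and $\mathcal C$ meets $x+S$ exactly once for each positive $x$. Let $\Delta_q'$ be the maximum in \eqref{eq:Delta}, for $a=q$, restricted to $R\not\subset\mathcal F$. It is zero if there is no such term.

\begin{theorem}\label{thm:global}
There are $C,\eta_0>0$, depending only on $N$ and $Y$, with the following property. Suppose that $0<\eta\le\eta_0$ and
\begin{equation}\label{eq:global}
 \lambda_{q+1}\le\eta\lambda_q,\qquad\Delta_q'\le\eta\Delta_q\qquad\text{on }\mathcal C\cap\mathcal X.
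\end{equation}
Then $\mathcal C\cap\mathcal X\subset Z(C,C\eta)$. Moreover, there is a $C^1$ embedding $\Gamma:\mathcal C\cap\mathcal X\to\mathcal X$, moving points by a relative distance at most $C\eta$, whose image is a global $(C,C\eta)$-slow manifold.
\end{theorem}

Both conditions in \eqref{eq:global} compare two tropical polynomials. On a polyhedron in $\log\mathcal C$ they can be checked by finitely many linear programs.

Finally, consider one enzyme with $q$ competing substrates,
\[
 S_j+E\;\underset{k_j^-}{\overset{k_j^+}{\rightleftharpoons}}\;C_j\;\overset{\kc_j}{\longrightarrow}\;E+P_j,\qquad j=1,\dots,q,
\]
in the $2q+1$ variables $e,s_j,c_j$. Put $d_j=k_j^-+\kc_j$ and $K_j=d_j/k_j^+$. Let $\mathcal X=\{e+\sum_jc_j=e_0\}$, and let $\mathcal C=\{c_j=es_j/K_j\text{ for all }j\}$ be the quasi-steady-state manifold. Define
\begin{equation}\label{eq:etastar}
 \eta_*=\max_{1\le i,j\le q}\ \frac{\kc_i}{d_j}\cdot\frac{e_i/K_i}{1+e_i/K_j},\qquad e_i=\min\left(e_0,\sqrt{e_0K_i}\right).
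\end{equation}

\begin{corollary}\label{cor:enzyme}
For all $q$ and $K$ there are $C,\eta_0>0$ such that the following holds. If $\eta_*\le\eta_0$, then $\mathcal C\cap\mathcal X$ perturbs to a global $(C,C\eta_*)$-slow manifold at relative distance at most $C\eta_*$. Conversely, if a $(K,\eta)$-slow manifold with $\eta\le\eta_0$ passes within relative distance $1$ of every point of $\mathcal C\cap\mathcal X$, then $\eta_*\le C\eta$.
\end{corollary}

For $q=1$, $\eta_*$ is comparable to the supremum of \eqref{eq:mm}, in agreement with \cite{ks}. For $q\ge2$, the terms with $i\ne j$ are an obstruction caused by competition. For example, take $d_1=d_2=e_0=K_2=1$, $\kc_1=\kc_2=\varepsilon$ and $K_1=\varepsilon^4$. Each substrate alone has $\eta_*\asymp\varepsilon$, but together they have $\eta_*\asymp\varepsilon^{-1}$.

\section{Linear estimates}\label{sec:linear}
In general, eigenvalues give no control of eigenvectors or transients. The key observation is that they do so when they are as large as the tropical rates permit.

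\begin{lemma}\label{lem:schur}
Suppose that \textnormal{(H)} holds. Then $|\mu_a|\asymp|\Re\mu_a|\asymp\lambda_a$ for $a\le q$. There are a constant $\delta_0>0$ and a complex matrix $T$, with $|T|,|T^{-1}|\lesssim1$, such that $TAT^{-1}$ is upper triangular with leading diagonal entries $\mu_1,\dots,\mu_q$, and such that the following holds. If $A'=BY'+E$, where $Y'$ and $E$ are complex, $|Y'-Y|\le\delta_0$ and $|E|\le\delta_0\lambda_q$, then
\begin{equation}\label{eq:dom}
 TA'T^{-1}=\diag(\mu_1,\dots,\mu_q,0,\dots,0)+F,\qquad
 \sum_l|F_{al}|\le\begin{cases}\frac18|\Re\mu_a|,&a\le q,\\ C(\lambda_{q+1}+|E|),&a>q.\end{cases}
\end{equation}
Moreover, row $a$ of $TB$ is $\Oh(\lambda_{\min(a,q+1)})$.
\end{lemma}
\begin{proof}
Choose a unitary $Q$ such that $Q^*AQ$ is upper triangular with leading diagonal entries $\mu_1,\dots,\mu_q$. Let $b_1,\dots,b_n$ be the rows of $Q^*B$, and let $z_1,\dots,z_n$ be the columns of $YQ$. Fix $l$ with $b_l\ne0$ and put $a=\min(l-1,q)$. Multiply the matrix with rows $b_1,\dots,b_a,b_l$ by the matrix with columns $z_1,\dots,z_a,b_l^*/|b_l|$. Since $b_iz_{i'}=(Q^*AQ)_{ii'}$, the product is upper triangular with diagonal $\mu_1,\dots,\mu_a,|b_l|$. Taking determinants gives
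\[
 K^{-a}\lambda_1\cdots\lambda_a|b_l|\le|\mu_1\cdots\mu_a|\,|b_l|\le|Y|^a\sigma_1(B)\cdots\sigma_{a+1}(B)\lesssim\lambda_1\cdots\lambda_{a+1}.
\]
Hence $|b_l|\lesssim\lambda_{\min(l,q+1)}$. Row $l$ of $Q^*AQ$ obeys the same bound, so $|\mu_a|\lesssim\lambda_a$.

Put $T=\diag(\theta^{-1},\dots,\theta^{-n})Q^*$. This multiplies entry $(a,l)$ of the triangular form by $\theta^{l-a}$. We first choose the constant $\theta$ so small that the off-diagonal entries of each row $a\le q$ have absolute sum at most $\lambda_a/(16K)$. We then choose $\delta_0$ so small that $TB(Y'-Y)T^{-1}+TET^{-1}$ contributes at most the same amount. The rows $a>q$ are $\Oh(\lambda_{q+1}+|E|)$.
\end{proof}

\begin{lemma}\label{lem:proj}
Suppose that \textnormal{(G)} and \textnormal{(H)} hold with $\eta$ small, and let $A'=BY'$ with $|Y'-Y|\le\delta_0$. Then $A'$ has $q$ eigenvalues with real part less than $-\lambda_q/(2K)$, and the others are $\Oh(\lambda_{q+1})$. Let $\Pf,\Ps$ be the corresponding spectral projections, let $\Ef,\Es$ be their ranges, and put $A^\#=(A'|_{\Ef})^{-1}\Pf$. Then, for $t\ge0$,
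\begin{equation}\label{eq:proj}
 |\Pf|+|A^\#B|+\lambda_q|A^\#|\lesssim1,\qquad|\Ps B|\lesssim\lambda_{q+1},\qquad|\e^{tA'}\Pf|\lesssim\e^{-\lambda_qt/(2K)}.
\end{equation}
Moreover, $A'$ satisfies \textnormal{(S2)} with $\lambda=\lambda_q$ and a constant $C$ in place of $K$.
\end{lemma}
\begin{proof}
The location of the eigenvalues follows from \eqref{eq:dom} and Gershgorin's theorem. Suppose that $|z|>C_1\lambda_{q+1}$, with $C_1$ large, and that $|z-\mu_a|\ge\frac14|\Re\mu_a|$ for all $a\le q$. Then $|z-\mu_a|\gtrsim|z|+\lambda_a$. With $D_z=z-\diag(\mu_1,\dots,\mu_q,0,\dots,0)$, we have $|D_z^{-1}F|_\infty\le\frac12$ and $|D_z^{-1}TB|\lesssim1$. A Neumann series gives
\begin{equation}\label{eq:res}
 |(z-A')^{-1}|\lesssim|z|^{-1},\qquad|(z-A')^{-1}B|\lesssim1.
\end{equation}
For $C_1\lambda_{q+1}<r\le\lambda_q/(2K)$ we have
\[
 \Ps=\frac1{2\pi\mathrm i}\oint_{|z|=r}(z-A')^{-1}dz,\qquad A^\#=-\frac1{2\pi\mathrm i}\oint_{|z|=r}z^{-1}(z-A')^{-1}dz.
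\]
Letting $r$ tend to the two ends of its range gives the first two estimates in \eqref{eq:proj}.

For $t\le1/\lambda_q$, the row dominance \eqref{eq:dom} gives $|T\e^{tA'}T^{-1}|_\infty\le\e^{C\lambda_{q+1}t}\lesssim1$. For $t\ge1/\lambda_q$, we integrate $\e^{tz}(z-A')^{-1}$ over the boundary of $\{\Re z\le-\lambda_q/(2K),\ |\Im z|\le C_2|\Re z|\}$, with $C_2$ large, and use \eqref{eq:res}. This proves the third estimate. Finally, (S2) follows from \eqref{eq:res} when $|z|\ge\lambda_q$, and from the Laplace transform of the third estimate when $|z|\le\lambda_q$.
\end{proof}

The next lemma goes in the opposite direction. Its constant depends only on $K$ and $q$.

\begin{lemma}\label{lem:sector}
Let $F$ be a $q\times q$ matrix with spectrum in $\{\Re z<0\}$, and suppose that $|(z-F)^{-1}|\le K/|z|$ for $\Re z\ge0$, $z\ne0$. Then its eigenvalues, ordered by decreasing modulus, satisfy $|\Re\mu_a|\gtrsim\sigma_a(F)$.
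\end{lemma}
\begin{proof}
Taking $z=\mathrm i\Im\mu_a$ gives $|\Im\mu_a|\le K|\Re\mu_a|$. Choose $r$ with $2|\mu_a|\le r\le2\cdot4^q|\mu_a|$ such that no $|\mu_b|$ lies in $(r/2,2r)$. The entries of $z\operatorname{adj}(z-F)$ are polynomials of degree at most $q$, bounded by $K\prod_b(r+|\mu_b|)$ on $[0,r]$. Up to a constant, the same bound therefore holds on $|z|=r$. On this circle $|\det(z-F)|\ge3^{-q}\prod_b(r+|\mu_b|)$, so $|z(z-F)^{-1}|\lesssim1$. If $\Pi$ is the spectral projection for $|z|<r$, integration gives $|F\Pi|\lesssim r$. Since $F-F\Pi$ has rank less than $a$, we obtain $\sigma_a(F)\lesssim r\lesssim|\Re\mu_a|$.
\end{proof}

\section{Construction of the slow manifold}\label{sec:construct}
In this section we prove Theorem~\ref{thm:main}(a). We first find a canonical approximate manifold. We then switch off the slow drift near its boundary and let the manifold evolve under the flow. Write $Z=Z(K,\eta)$ and $\Omega_r=\{w:\dist(w,Z)<r\}$. All radii below are constants, and $\eta_0$ is chosen last.

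\subsection{The approximate manifold}
Let $\lambda(w)^2$ be the sum of the squared $q\times q$ minors of $B(w)$, divided by the corresponding sum for $q-1$. Then $\lambda\asymp\lambda_q$. Each squared minor is a nonnegative constant times the exponential of a linear form. Hence $\lambda(p+\omega)/\lambda(p)$ is holomorphic and equal to $1+\Oh(|\omega|)$ for real $p$ and small complex $\omega$. By \eqref{eq:Delta}, each $\lambda_a$ changes by a bounded factor over a bounded real distance.

Let $p\in Z$ and $w=p+\omega$. Then
\begin{equation}\label{eq:shift}
 B(w)=\e^{-\omega}B(p)\e^{Y\omega},\qquad A(w)=\e^{-\omega}\left(B(p)Y'\right)\e^{\omega},\qquad Y'=\e^{Y\omega}Y\e^{-\omega}.
\end{equation}
On a complex ball $|\omega|\le\rho_0$, Lemma~\ref{lem:proj} applies to $Y'$ and to $Y'\lambda(p)/\lambda(w)$. We obtain holomorphic functions $\Pf(w)$, $\Ps(w)$ and $A^\#(w)$. They are associated with the $q$ eigenvalues of $A(w)$ of largest modulus, so they do not depend on $p$ and are real for real $w$. Together with $B(w)$ they satisfy the first two estimates in \eqref{eq:proj}, and
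\begin{equation}\label{eq:semi}
 |\e^{\tau A(w)/\lambda(w)}\Pf(w)|\lesssim\e^{-\gamma\tau},\qquad\tau\ge0,
\end{equation}
for a constant $\gamma>0$. By Cauchy's estimates, these bounds also hold for the $w$-derivatives on $|\omega|\le\rho_0/2$. In particular, $\Ps V=\Ps B\one$ and its derivative are $\Oh(\lambda_{q+1})$.

Put $\Theta=A^\#V$. By \eqref{eq:shift},
\[
 \e^{-\omega}V(p)=B(w)\e^{-Y\omega}\one=V(w)-A(w)\omega+B(w)\Oh(|\omega|^2).
\]
We apply $A^\#(w)$ to this identity. By (E), the left hand side equals $B(w)\e^{-Y\omega}v+\Oh(\eta\lambda_q)$ with $|v|\le\eta$, so it becomes a holomorphic function of size $\Oh(\eta)$. Using Cauchy's estimates again, we conclude that
\begin{equation}\label{eq:Theta}
 \Theta(p+\omega)=\Pf(p)\omega+\Oh(|\omega|^2+\eta),\qquad D\Theta(p+\omega)=\Pf(p)+\Oh(|\omega|+\eta).
\end{equation}

For small $\omega$, the equation $\Theta=0$ is equivalent to $\Pf(p)\Theta=0$, because $\Theta(w)\in\Ef(w)$. By \eqref{eq:Theta}, the map $\omega\mapsto\Ps(p)\omega+\Pf(p)\Theta(p+\omega)$ is $C^1$-close to the identity on a small ball of constant radius. It has bounded higher derivatives, and it takes $\{\Theta=0\}$ to $\Es(p)$. Hence, for a small constant $\rho>0$,
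\[
 M_0=\{w\in\Omega_{4\rho}:\Theta(w)=0\}
\]
is a smooth manifold of codimension $q$. Near each $p\in Z$ it is part of a graph over $\Es(p)$ with small slope and bounded curvature, and it passes within $\Oh(\eta)$ of $p$. For $w\in\Omega_{3\rho}$ with $\Theta(w)$ small, we have $\dist(w,M_0)\lesssim|\Theta(w)|$, and the nearest point projection $\pi$ onto $M_0$ is smooth at $w$.

At a point $p'\in M_0$ we have $V=\Ps V=\Oh(\eta\lambda_q)$. The derivation of \eqref{eq:Theta} therefore applies with the base point $p'$, and it gives
\begin{equation}\label{eq:tangent}
 |\Pf(p')v|\lesssim\eta|v|\qquad\text{for }v\in T_{p'}M_0.
\end{equation}

\subsection{Cut-off and invariant cones}
Choose a smooth $\chi:\R^n\to[0,1]$ with $\chi=1$ on $\Omega_\rho$, $\chi=0$ outside $\Omega_{2\rho}$, and $|D\chi|\lesssim1$. On $\Omega_{4\rho}$ we consider
\[
 W=\lambda^{-1}\left(\Pf V+\chi\Ps V\right)=\lambda^{-1}\left(V-(1-\chi)\Ps V\right),
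\]
with flow $\varphi_\tau$. We call an orbit segment \emph{quiet} if $|\Pf W|\le\eta$ along it. On a quiet segment $|V|\lesssim\eta\lambda$, and therefore $W=\Oh(\eta)$ and $DW=A/\lambda+\Oh(\eta)$.

The matrix $A/\lambda$ is not bounded, so we use adapted seminorms. For a vector $v$ at $w$, put
\[
 |v|_{\mathrm f}=\sup_{\tau\ge0}\e^{\gamma\tau}|\e^{\tau A/\lambda}\Pf v|,\qquad|v|_{\mathrm s}=|\Ps v|.
\]
By \eqref{eq:semi} and its derivative, $|v|_{\mathrm f}\asymp|\Pf v|$, and $|v|_{\mathrm f}$ is locally Lipschitz in $w$ with constant $\Oh(|v|)$. For fixed $w$ and $\tau\ge0$ we also have $|\e^{\tau A/\lambda}v|_{\mathrm f}\le\e^{-\gamma\tau}|v|_{\mathrm f}$. Recall that $\Ps A=\Oh(\eta\lambda)$. Along a quiet segment, every solution of $v'=DW\,v$ thus satisfies, almost everywhere,
\begin{equation}\label{eq:cone}
 \frac{d}{d\tau}|v|_{\mathrm f}\le-\gamma|v|_{\mathrm f}+C\eta|v|,\qquad\left|\frac d{d\tau}|v|_{\mathrm s}\right|\le C\eta|v|.
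\end{equation}
Let $\mathcal K_\theta=\{v:|v|_{\mathrm f}\le\theta|v|_{\mathrm s}\}$. Since $|v|\asymp|v|_{\mathrm f}+|v|_{\mathrm s}$, we obtain the following from \eqref{eq:cone}, for a large constant $C_3$:
\begin{enumerate}
\item[(K1)] $\mathcal K_\theta$ is forward invariant for $C_3\eta\le\theta\le1$.
\item[(K2)] Let $\theta\in(0,1]$ be a constant. If $v(\tau)\notin\mathcal K_\theta$, then $v$ lies outside $\mathcal K_\theta$ on $[0,\tau]$, and $|v(\tau)|\lesssim\e^{-\gamma\tau/2}|v(0)|$.
\item[(K3)] If $v(0)\in\mathcal K_1$, then $|v(0)|\lesssim\e^{C\eta\tau}|v(\tau)|$.
\end{enumerate}
By \eqref{eq:tangent}, we may assume that $TM_0\subset\mathcal K_{C_3\eta}$.

\begin{lemma}\label{lem:stay}
Every orbit of $W$ that starts on $M_0$ exists and is quiet for all $\tau\ge0$. It stays within $\Oh(\eta^2)$ of $M_0$. It is either constant or contained in $\{\chi>0\}$.
\end{lemma}
\begin{proof}
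The velocity $W$ solves the variational equation, and initially $|W|_{\mathrm f}=0$. As long as the orbit is quiet, (K1) gives $|\Pf W|\le C_3\eta|\Ps W|\lesssim\eta^2\chi$. In particular, $W=0$ if $\chi=0$. A nonconstant orbit therefore remains in $\{\chi>0\}\subset\Omega_{2\rho}$, has bounded speed, and satisfies $|\Pf W|\le\eta/2$. By continuation it is quiet for all time. Finally, $|\Theta|=\lambda|A^\#\Pf W|\lesssim\eta^2$.
\end{proof}

\subsection{Convergence}
Consider $\psi_\tau=\pi\circ\varphi_\tau:M_0\to M_0$, which is the identity outside $\Omega_{2\rho}$. By (K1), the tangent spaces of $\varphi_\tau(M_0)$ lie in $\mathcal K_{C_3\eta}$. They make an angle $\Oh(\eta)$ with the tangent spaces of $M_0$ at the projected points, so $\psi_\tau$ is a local diffeomorphism. It is proper, since it moves points a bounded distance and $M_0\cap\overline{\Omega}_{2\rho}$ is closed in $\R^n$. It is also homotopic to the identity. On each component of $M_0$ it is therefore a covering that is surjective on the fundamental group, and hence a diffeomorphism.

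Put $h_\tau=\varphi_\tau\circ\psi_\tau^{-1}$, so that $\pi\circ h_\tau=\mathrm{id}$. Fix $p\in M_0$ and $\tau$, and let $p_0=\psi_\tau^{-1}(p)$. Then
\[
 v:=\partial_\tau h_\tau(p)=D\varphi_\tau(p_0)v_0,\qquad v_0=W(p_0)+\zeta,\qquad\zeta\in T_{p_0}M_0.
\]
The vector $v$ is normal to $M_0$ at $p$. If $v\ne0$, then $|v|_{\mathrm f}\ge\dist(v,\Es)\ge|v|/2$, so $v\notin\mathcal K_\theta$ for a small constant $\theta$. By (K2), $v_0\notin\mathcal K_\theta$ as well. Since $|W(p_0)|_{\mathrm f}=0$, we find
\[
 |v_0|\lesssim|v_0|_{\mathrm f}=|\zeta|_{\mathrm f}\lesssim\eta|\zeta|\lesssim\eta(|v_0|+\eta).
\]
Thus $|v_0|\lesssim\eta^2$, and (K2) gives $|\partial_\tau h_\tau|\lesssim\eta^2\e^{-\gamma\tau/2}$. Consequently, $h_\tau$ converges uniformly to a map $h$ with $\pi\circ h=\mathrm{id}$.

For $\sigma\ge-\tau$ we have $\varphi_\sigma\circ h_\tau=h_{\tau+\sigma}\circ\pi\circ\varphi_\sigma\circ h_\tau$. The orbits involved are quiet, and they are constant or lie in $\Omega_{2\rho}$. We can therefore let $\tau\to\infty$. It follows that $h(M_0)$ is a union of complete quiet orbits.

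Next we show that $h$ is $C^1$. Let $p_l\to p$ and $\tau_l\to\infty$. Any limit $P$ of the spaces $\im Dh_{\tau_l}(p_l)$ is an $(n-q)$-dimensional space at $h(p)$ whose backward images all lie in $\mathcal K_{C_3\eta}$. There is only one such space. Indeed, two of them would contain vectors $v\ne v'$ with $\Ps v=\Ps v'$. In backward time $\sigma$, the difference $v-v'$ grows at least like $\e^{\gamma\sigma/2}$ by (K2), while $v$ and $v'$ grow at most like $\e^{C\eta\sigma}$ by (K3). This is impossible. Now $Dh_\tau$ is the inverse of the restriction of $D\pi$ to $\im Dh_\tau$. Hence $Dh_{\tau_l}(p_l)$ has a limit that depends only on $p$. It follows that $Dh_\tau$ converges locally uniformly, and that $h$ is a $C^1$ embedding with tangent spaces in $\mathcal K_{C_3\eta}$.

We define $M=h(M_0)\cap\Omega_\rho$. Here $W=V/\lambda$, so $M$ is locally invariant for \eqref{eq:sys}. Since $V$ is tangent to $M$, we have $|V|\le2|\Ps V|\lesssim\lambda_{q+1}$. Together with Lemma~\ref{lem:proj}, this shows that $M$ is a $(C,C\eta)$-slow manifold. It passes within $\Oh(\eta)$ of every point of $Z$.

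\subsection{Attraction}\label{sec:attr}
Fix $p\in Z$, and evaluate $B$, $\Pf$, $\Ps$, $T$ and the $\lambda_a$ at $p$. In the coordinates $\xi=\e^{w-p}-\one$, which are affine in $x$, the system reads $\dot\xi=B\phi(\xi)$ with $\phi_r(\xi)=(\one+\xi)^{y_r}$. In a ball of constant radius, $M$ is a graph $\Pf\xi=g(\Ps\xi)$ with $|Dg|\le1$ and $g(0)=\Oh(\eta)$.

Put $\zeta=\Pf\xi-g(\Ps\xi)\in\Ef$, so that $\xi-\zeta\in M$. By the invariance of $M$,
\[
 \dot\zeta=(\Pf-Dg\,\Ps)B\left(\phi(\xi)-\phi(\xi-\zeta)\right)=(BY'+E)\zeta,\qquad E=-(I+Dg)\Ps BY',
\]
where $Y'$ is an average of $D\phi$. If the ball is small, then $|Y'-Y|\le\delta_0$, and $|E|\lesssim\lambda_{q+1}$ by \eqref{eq:proj}. Only the first $q$ coordinates of $T\zeta$ are nonzero. By \eqref{eq:dom}, $|T\zeta|_\infty$ therefore decays at a rate of at least $\lambda_q/(2K)$. At the same time, $|\Ps\dot\xi|\lesssim\lambda_{q+1}$. For small $\delta$, a solution with $|w(0)-p|\le\delta$ thus stays in the ball for $t<\delta/\lambda_{q+1}$. Since $|\zeta|\asymp\dist(w,M)$ there, we obtain \eqref{eq:attr}. This proves Theorem~\ref{thm:main}(a).

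\section{Completing the proof of Theorem \ref{thm:main}}\label{sec:converse}
Suppose that (b) fails. Then for each $\nu\in\mathbb N$ there are a $\nu$-separated $k$, a number $\eta\le1/\nu$, and a point $w\notin Z(\nu,\nu\eta)$ on a $(K,\eta)$-slow manifold. Let $\lambda$ be as in Definition~\ref{def:slow}. We pass to a subsequence along which the pivots are constant and all the ratios $J_r/J_{r'}$ and $\lambda_a/(\eta\lambda)$ converge in $[0,\infty]$. Then $U$ converges to a matrix $\bar U$ with independent rows. In this section, constants may depend on the subsequence, but not on $\nu$.

Let $\mathcal P$ be the partition in which $r$ and $r'$ share a block when $J_r/J_{r'}$ has a finite positive limit. Then $\log k=\log J-Yw$ stays at a bounded distance from $H_{\mathcal P}$. By separation,
\begin{equation}\label{eq:trans}
 \im Y+\R^{\mathcal P}=\R^m.
\end{equation}

Let $q'$ be the number of indices $a$ with $\lambda_a/(\eta\lambda)\to\infty$. From $V=L\Lambda U\one$ and (S1) we get
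\begin{equation}\label{eq:imb}
 |U_a\one|\lesssim\eta\lambda/\lambda_a.
\end{equation}
Hence $\bar U_a\one=0$ for $a\le q'$. Each row $\bar U_a$ is supported in one block of $\mathcal P$, so these $q'$ rows annihilate $\R^{\mathcal P}$. By \eqref{eq:trans}, no nontrivial combination of them can also annihilate $\im Y$. The rows $\bar U_aY$, $a\le q'$, are therefore independent. Since $A=L\Lambda UY$, it follows that
\[
 \sigma_a(A)\asymp\lambda_a\quad\text{for }a\le q',\qquad\sigma_a(A)\lesssim\lambda_a\lesssim\eta\lambda\quad\text{for }a>q'.
\]
On the other hand, (S1) and (S2) at $z=0$ give $\sigma_{q+1}(A)\le\eta\lambda$ and $\sigma_q(A)\ge\lambda/K$. Hence $q'=q$, $\lambda\lesssim\lambda_q$ and $\lambda_{q+1}\lesssim\eta\lambda_q$. Together with \eqref{eq:imb} and \eqref{eq:E}, this gives (G) and (E) with $\Oh(\eta)$ in place of $\eta$.

Finally, $\sigma_a(A)\le K\sigma_a(A|_{\Ef})+\eta\lambda$, so $\sigma_a(A|_{\Ef})\gtrsim\lambda_a$ for $a\le q$. Lemma~\ref{lem:sector} now gives (H) with a constant independent of $\nu$. For large $\nu$ this contradicts $w\notin Z(\nu,\nu\eta)$. \qed

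\medskip
Notice that the derivation of (G) and (E) used (S2) only at $z=0$. These two conditions are thus necessary whatever the stability type of the fast directions.

\section{Proof of Theorem \ref{thm:trop}}\label{sec:trop}
We first exclude all $\kappa$ that lie in a proper subspace $H_{\mathcal P}$. For every $C$, the rate constants \eqref{eq:scaling} are then $C$-separated for small $\epsilon$. Finitely many further hyperplanes are excluded in Section~\ref{sec:sign}.

\subsection{The criterion}
By Theorem~\ref{thm:main}, there is a slow manifold at $(u,X)$ if and only if some points $\e^{u/\epsilon}X_\epsilon$, with $X_\epsilon\to X$, lie in $Z(K,\eta_\epsilon)$ for a fixed $K$ and some $\eta_\epsilon\to0$. At points of this form, the elimination of Section~\ref{sec:limit} gives $B=L_\epsilon\Lambda_\epsilon U_\epsilon$, where $\Lambda_\epsilon=\diag(\e^{\ell_a/\epsilon})$ and
\[
 L_\epsilon\to\diag(X)^{-1}(\bar\bc_a)_a,\qquad U_\epsilon\to(\bar\bn_a)_a\diag(\bar k_rX^{y_r}).
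\]
Both limits have rank $d$. Hence $\lambda_a\asymp\e^{\ell_a/\epsilon}$, and (G) holds with $\eta_\epsilon\to0$ exactly when (T1) holds. The equivalence of (E) and \eqref{eq:E} applies to this factorization too, and $U_\epsilon\one\to\Phi(X)$. Given (T1), condition (E) thus holds with $\eta_\epsilon\to0$ exactly when (T2) holds.

The nonzero eigenvalues of $A$ are those of $\Lambda_\epsilon G_\epsilon$, where $G_\epsilon=U_\epsilon YL_\epsilon\to G(X)$. Fix $\ell\in\{\ell_1,\dots,\ell_q\}$. Dividing row $a$ by $\e^{\max(\ell,\ell_a)/\epsilon}$, we see that
\begin{equation}\label{eq:char}
 \frac{\det(z\e^{\ell/\epsilon}-\Lambda_\epsilon G_\epsilon)}{\prod_{a\le d}\e^{\max(\ell,\ell_a)/\epsilon}}\to z^{\#\{a\le d\,:\,\ell_a<\ell\}}\,\Psi_\ell(z).
\end{equation}
By Hurwitz's theorem on limits of zeros, (T1) and (T3) imply (H). Conversely, suppose that (G) and (H) hold. By Lemmas~\ref{lem:schur} and~\ref{lem:proj}, $|\mu_a|\asymp-\Re\mu_a\asymp\e^{\ell_a/\epsilon}$ for $a\le q$, and the other eigenvalues are $\Oh(\lambda_{q+1})$. Along a subsequence, $\mu_a\e^{-\ell_a/\epsilon}\to\bar\mu_a$ with $\Re\bar\mu_a<0$. Factoring the determinant in \eqref{eq:char} shows that $\Psi_\ell$ is a nonzero multiple of $\prod_{\ell_a=\ell}(z-\bar\mu_a)$. This is (T3), and (a) is proved.

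Let $\mathcal P$ be the partition by the values of $j=\kappa+Yu$. Then $\kappa\in H_{\mathcal P}$, so \eqref{eq:trans} holds. Hence $\log X\mapsto\log\bar k+Y\log X$ is an affine surjection onto $\R^m/\R^{\mathcal P}$. Each $\bar\bn_a$ is supported in one block. The convex cone $\{f>0:\bar\bn_af=0,\ a\le q\}$ is therefore invariant under positive scalings of the separate blocks. If it is nonempty, it has codimension $q$. Condition (T2) says that $(\bar k_rX^{y_r})_r$ lies in this cone, and (b) follows.

\subsection{The structure of $\mathcal T$}
With a fixed rule for ties, membership of $\mathcal T$ depends only on the weak ordering of the numbers $j_r-u_i$. Hence $\mathcal T$ is a finite union of relatively open polyhedra. Fix $u^0\in\mathcal T$, with flux exponents $j^0$ and pivot rows $I=\{i_1,\dots,i_q\}$. Let $N_I$ consist of these rows of $N$, and put $\mathcal Q=\ker N_I\cap[0,\infty)^m$.

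\begin{lemma}\label{lem:fan}
A point $u$ near $u^0$ lies in $\mathcal T$ if and only if each set $\{r:j_r\ge t\}$, $t\in\R$, is the support of a vector in $\mathcal Q$.
\end{lemma}
\begin{proof}
Condition (T1) holds near $u^0$. Apply \eqref{eq:LU} to $\e^{-u/\epsilon}N\e^{j/\epsilon}$. Its matrix of $q\times q$ minors, divided by $\Delta_q$, equals a matrix of rank one up to an error $\Oh(\e^{(\ell_{q+1}-\ell_q)/\epsilon})$. The rows of this rank one matrix are multiples of $U_1\wedge\dots\wedge U_q$, which converges to $\bar\bn_1\wedge\dots\wedge\bar\bn_q$. For $u=u^0$, the row of minors indexed by $I$ has size $\asymp1$. By continuity of the exponents, it still dominates the error for $u$ near $u^0$. The row space of $N_I\e^{j/\epsilon}$ thus converges to the span of $\bar\bn_1,\dots,\bar\bn_q$, however ties are broken. The kernels converge as well. Therefore $u\in\mathcal T$ if and only if there are $f_\epsilon\in\ker N_I$ such that $\e^{-j/\epsilon}f_\epsilon$ converges to a positive vector.

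If $f^t\in\mathcal Q$ has support $\{r:j_r\ge t\}$, then we can take $f_\epsilon=\sum_t\e^{t/\epsilon}f^t$, summed over the values of $j$. Conversely, write $f_\epsilon$ as a nonnegative combination of fixed generators of $\mathcal Q$, and let $j_r\ge t$. Along a subsequence, one generator with $r$ in its support has a coefficient bounded below by a positive multiple of $\e^{t/\epsilon}$. Its support must lie in $\{r':j_{r'}\ge t\}$. This set is therefore a union of supports of generators, and hence the support of their sum.
\end{proof}

The supports of vectors in $\mathcal Q$ correspond to the faces of $\mathcal Q$. This cone is pointed and has dimension $m-q$, since it contains a positive vector. Every chain of nonzero faces therefore refines to a maximal chain, which has $m-q$ members. Refine the chain given by $j^0$ in this way, and let $\beta$ be the sum of the indicator vectors of the resulting supports. By \eqref{eq:trans} for the partition defined by $j^0$, we can write $\beta=Yv+\beta^0$, where $\beta^0$ is constant on the level sets of $j^0$. For small $t>0$, the point $u^0+tv$ has the flux exponents $j^0-t\beta^0+t\beta$, whose nonempty superlevel sets form exactly the maximal chain.

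It follows that the points at which $j$ takes exactly $m-q$ values are dense in $\mathcal T$. Consider such a point, with partition $\mathcal P$. A maximal chain has no proper refinement, so by Lemma~\ref{lem:fan} the set $\mathcal T$ coincides locally with $\{u:\kappa+Yu\in\R^{\mathcal P}\}$. By \eqref{eq:trans}, this affine space has dimension $n-q$. This proves purity.

\subsection{The sign rule}\label{sec:sign}
At such a point, the common kernel of $\bar\bn_1,\dots,\bar\bn_q$ has dimension $m-q$. It is the direct sum of $m-q$ nonzero subspaces, one for each block. Each of them is therefore a line. Thus (T2) says that $(\bar k_rX^{y_r})_r$ is proportional to $f$ on every block, which is a binomial system.

For $i\ne i'$, the linear forms $u_i-u_{i'}$ and $(j_r-u_i)-(j_{r'}-u_{i'})$ are nonzero on $\R^{\mathcal P}\times\R^n$. Suppose that one of them vanishes on the whole fibre over $\kappa$ of the surjection $(j,u)\mapsto j-Yu$. Then it factors through this surjection, and so it defines a hyperplane that contains $\kappa$. We exclude these finitely many hyperplanes. On an open and dense subset of $\mathcal T$, the $u_i$ are then pairwise distinct, and so are $\ell_1,\dots,\ell_d$.

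On this subset, $\bar\bc_b$ is the unit vector with index $i_b$. At a solution of (T2), the matrix $(G_{ab})_{a,b\le q}$ therefore differs from the matrix in \eqref{eq:sign} only by positive row and column factors. Put $D_l=\det(-G_{ab})_{a,b\le l}$ and $D_0=1$. Then $\Psi_{\ell_l}(z)=D_{l-1}z+D_l$. Hence (T3) holds if and only if $D_1,\dots,D_q>0$, which is \eqref{eq:sign}. \qed

\section{Global slow manifolds}\label{sec:global}
\subsection{Proof of Theorem \ref{thm:global}}
We mark the objects of the subsystem by $\mathcal F$. Fix a point of $\mathcal C\cap\mathcal X$. Since $\Delta_q'<\Delta_q$, the first $q$ pivot columns lie in $\mathcal F$, so $\lambda_a^{\mathcal F}=\lambda_a$ for $a\le q$. Let $B_r$ be a column of $B$ with $r\notin\mathcal F$. Subtract from it the combination of these pivot columns that cancels its entries in the first $q$ pivot rows. By Cramer's rule, the coefficients are $\Oh(\Delta_q'/\Delta_q)$. Each remaining entry is a minor of order $q+1$ divided by the pivot minor, and is thus $\Oh(\lambda_{q+1})$. Hence
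\begin{equation}\label{eq:columns}
 B_r=B_{\mathcal F}v_r+\Oh(\eta\lambda_q^{\mathcal F}),\qquad|v_r|\lesssim\eta,\qquad r\notin\mathcal F.
\end{equation}
The rest of the proof uses only \eqref{eq:columns}. It implies that $\lambda_a\asymp\lambda_a^{\mathcal F}$ for $a\le q$. Since $B_{\mathcal F}$ has rank $q$ and $B_{\mathcal F}\one=0$, it also implies (G) and (E) with $\Oh(\eta)$ in place of $\eta$. Moreover,
\begin{equation}\label{eq:pert}
 A=B_{\mathcal F}\left(Y_{\mathcal F}+\Oh(\eta)\right)+\Oh(\eta\lambda_q).
\end{equation}

We next prove (H) for the subsystem. Put $D=\diag(x)$. The matrix $-A_{\mathcal F}$ is similar to $H=D^{-1/2}N_{\mathcal F}\diag(J_{\mathcal F})Y_{\mathcal F}D^{-1/2}$. For $v\in\mathbb C^n$ and $\xi=D^{-1/2}v$,
\[
 v^*Hv=-\sum_{r\in\mathcal F}J_r\,\overline{(y_r'-y_r)\cdot\xi}\;(y_r\cdot\xi).
\]
A circulation is a positive combination of simple cycles. Let $t_1,t_2,\dots$ be the values of $y\cdot\xi$ around one cycle. The cycle contributes a positive multiple of $-\sum_l\overline{(t_{l+1}-t_l)}\,(t_l-t_1)$. This sum has real part $\frac12\sum_l|t_{l+1}-t_l|^2$ and modulus at most $m\sum_l|t_{l+1}-t_l|^2$. With $\widehat B=D^{-1/2}N_{\mathcal F}\diag(J_{\mathcal F})^{1/2}$, we obtain
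\[
 \Re v^*Hv=\tfrac12|\widehat B^{\mathrm T}v|^2,\qquad|v^*Hv|\le2m\Re v^*Hv.
\]
Restrict $H$ to the invariant $q$-dimensional space $\im\widehat B$. Its numerical range lies in a fixed sector of the open right half plane. The resolvent is bounded by the reciprocal of the distance to the numerical range, so Lemma~\ref{lem:sector} applies to $-H$. By the min-max principle, $\sigma_a(H)\ge\frac12\sigma_a(\widehat B)^2$. Lemma~\ref{lem:LU}, applied to $J^{1/2}$ and $x^{1/2}$, gives $\sigma_a(\widehat B)^2\asymp\lambda_a^{\mathcal F}$. Hence the subsystem satisfies (H), with a constant that depends only on $N$ and $Y$.

We now apply Lemma~\ref{lem:schur} for the subsystem to the matrix \eqref{eq:pert}. Each connected component of the union of the Gershgorin discs contains as many eigenvalues as discs. The first $q$ discs are disjoint from the others, and within one of their components the real parts vary by a factor of at most $(9/7)^q$. Thus $A$ satisfies (H), and $\mathcal C\cap\mathcal X\subset Z(C,C\eta)$.

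Let $M$ be given by Theorem~\ref{thm:main}(a), and let $p\in\mathcal C\cap\mathcal X$. In the coordinates $\xi$ of Section~\ref{sec:attr}, the coset of $S$ through $p$ is the linear space $\im B_{\mathcal F}$. For $v\in\Ef$ we have $v=AA^\#v$, so \eqref{eq:pert} and \eqref{eq:proj} show that $\Ef$ makes an angle $\Oh(\eta)$ with $\im B_{\mathcal F}$. The coset therefore meets the local graph $M$ transversally in exactly one point $\Gamma(p)$, at distance $\Oh(\eta)$ from $p$. By the implicit function theorem, $\Gamma$ is $C^1$.

The map $\Gamma$ preserves the cosets of $S$, and $\mathcal C$ meets each of them once and transversally. Hence $\Gamma$ is an injective immersion. It moves points a bounded distance, so it is proper and its image is closed. Finally, $M$ is transverse to $\mathcal X$, because $\Ef\subset\im B$. Thus $M\cap\mathcal X$ has the same dimension as $\mathcal C\cap\mathcal X$, and the image of $\Gamma$ is open in it. \qed

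\subsection{Proof of Corollary \ref{cor:enzyme}}
Definition~\ref{def:slow} depends only on the differential equation, so we may choose its representation \eqref{eq:sys}. Let $\mathcal F$ consist of the reactions $S_j+E\rightleftharpoons C_j$ with rate constants $k_j^+$ and $d_j$. This subsystem is complex balanced, with equilibrium set $\mathcal C$. The remaining terms remove $S_j$ with flux $\kc_jc_j$. The corresponding \emph{removal column} of $B$ has norm $\kc_jc_j/s_j$. Adding $\kc_j/d_j\le1$ times the $j$th unbinding column leaves a vector of norm at most $\kc_j(1+c_j/e)$.

\emph{Existence.} Consider a point of $\mathcal C\cap\mathcal X$. If the row of $E$ is deleted, the $q$ unbinding columns become orthogonal, with norms comparable to $d_j(1+e/K_j)$. Hence $\lambda_q^{\mathcal F}\gtrsim\min_jd_j(1+e/K_j)$.

If $e\le e_i$, we leave the $i$th removal column as it is. Its norm is $\kc_ie/K_i$. If $e>e_i$, we add the multiple above, which leaves a norm of at most $\kc_ie_0/e$. In this case $e_0>K_i$, so the term $j=i$ in \eqref{eq:etastar} gives $\kc_i/d_i\le2\eta_*$. For all $i$ and $j$, the function
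\[
 e\mapsto\frac{\kc_i\min(e/K_i,\,e_0/e)}{d_j(1+e/K_j)},\qquad0<e\le e_0,
\]
has its maximum at $e=e_i$, so it is bounded by $\eta_*$. Thus \eqref{eq:columns} holds with $\eta=\eta_*$, and the proof of Theorem~\ref{thm:global} applies.

\emph{Necessity.} Fix $i$ and $j$. Choose a point of $\mathcal C\cap\mathcal X$ with $e=e_i/2$ and with $s_l,c_l\le e/(2q)$ for $l\ne i$. Then $c_i\asymp e_0$ and $s_i\asymp K_ie_0/e_i\ge e_i$. We work at a point of the slow manifold within relative distance $1$, where all concentrations have the same orders. We have
\[
 \frac d{dt}(s_l+c_l)=-\kc_lc_l,\qquad\frac d{dt}\Big(\sum_ls_l-e\Big)=-\sum_l\kc_lc_l,
\]
and therefore
\begin{equation}\label{eq:speed}
 |V|\ge\frac{\kc_lc_l}{s_l+c_l}\quad\text{for all }l,\qquad|V|\gtrsim\frac{\kc_ic_i}{s_i}\asymp\frac{\kc_ie_i}{K_i}.
\end{equation}
The $i$th removal column is thus $\Oh(|V|)$. For $l\ne i$, the $l$th removal column is $\Oh(|V|)$ if $c_l\le s_l$. If $c_l>s_l$, the same holds after adding the multiple of the $l$th unbinding column, because $c_l\lesssim e$.

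Put $\alpha=d_j(1+e_i/K_j)$. The $j$th binding and unbinding columns have norm comparable to $d_j(1+e/K_j+c_j/e)$. This is $\Oh(\alpha)$, since $c_l\lesssim e$ for $l\ne i$ and $c_i/e\asymp e_0/e_i\le1+e_i/K_i$. Every column of $B$ therefore lies within $\Oh(\alpha+|V|)$ of the span of the $q-1$ unbinding columns with index $l\ne j$. By Definition~\ref{def:slow},
\[
 \lambda/K\le\sigma_q(A)\lesssim\sigma_q(B)\lesssim\alpha+\eta\lambda.
\]
For small $\eta$ this gives $\lambda\lesssim\alpha$. By \eqref{eq:speed} and (S1), we conclude that $\kc_ie_i/K_i\lesssim\eta\alpha$. As $i$ and $j$ were arbitrary, $\eta_*\lesssim\eta$. \qed

\section{Discussion}\label{sec:discussion}
Our results concern slow manifolds in the sense of Definition~\ref{def:slow}, where the error in each concentration is measured relative to its size. The definition excludes weakly damped fast oscillations. It also excludes manifolds that become normally hyperbolic only after a singular change of coordinates other than a scaling of the concentrations. For this reason, species should not be eliminated by conservation laws before the criterion is applied. For instance, the additional blowup along the tangential edge in \cite{ks} amounts to a scaling of the free enzyme, which we keep as a variable in Section~\ref{sec:example}.

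We have not described the passage through regions where (G), (E) or (H) fails. Folds, bifurcations of the fast subsystem and the regular passage found in \cite{ks} lie in such regions, and blowup remains the natural tool there. We also make no claim about initial conditions far from the slow manifold.

\subsection{Comparison with previous work}
\textbf{Tropical equilibration}. The use of tropical balances to find scalings is due to Radulescu and coworkers \cite{noel,soliman}. The closest general results are \cite{kruff,desoeuvres}. Kruff et al.\ \cite{kruff} choose one equilibration and test it by Hurwitz criteria, using the multiple time scale Fenichel theory of \cite{cardin}. Condition (T3) is of the same kind. Desoeuvres et al.\ \cite{desoeuvres} extend the procedure to fast subsystems with first integrals by adding approximate conservation laws as variables. The time scales of linear combinations of species also appear in the balance conditions of Kang and Kurtz \cite{kang}. The reductions in \cite{kruff,desoeuvres} rest on sufficient conditions and treat one scale at a time. Theorems~\ref{thm:main} and~\ref{thm:trop} add necessity, a description of all admissible scales, and one manifold across them.

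\textbf{Small parameters}. Segel and Slemrod \cite{segel} derive small parameters from time scale estimates, and \cite{pedersen} applies such estimates to competing substrates. Tikhonov--Fenichel parameter values \cite{goeke} locate singular limits in parameter space, and \cite{eilertsen} extracts small parameters from the characteristic polynomial near them. The ratio $\lambda_{q+1}/\lambda_q$ differs from a ratio of eigenvalues, since $\lambda_{q+1}$ also bounds the relative speed of the slow flow. For linear networks with well separated constants, Gorban and Radulescu \cite{gorban} determine the relaxation rates combinatorially. Theorem~\ref{thm:trop}(c) is a nonlinear counterpart.

\textbf{Linear algebra and tropical geometry}. Lemma~\ref{lem:LU} is a version of known facts about complete pivoting for diagonally scaled matrices \cite{demmel} and about valuated bimatroids \cite{murota}. Tropical estimates for eigenvalues and singular values are developed in \cite{akian,hook}. The condition $\det N_{I,R}\ne0$ in \eqref{eq:Delta} accounts for the cancellations forced by stoichiometry. The description by chains of supports in Lemma~\ref{lem:fan} is that of the positive Bergman fan \cite{ardila}. Transversality for generic parameters, as in \eqref{eq:trans}, is used in \cite{helminck} to count solutions of polynomial systems.

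\textbf{Invariant manifolds}. The approximate manifold $M_0$ is the intrinsic low-dimensional manifold of Maas and Pope \cite{maas}, and its evolution under the flow is a form of Hadamard's graph transform. The dissipation identity in Section~\ref{sec:global} is the linearization of the one in \cite{hj}. The ingredient that makes these classical tools uniform in all rate constants and concentrations is Lemma~\ref{lem:schur}.

\begin{thebibliography}{99}\small
\bibitem{akian} M. Akian, R. Bapat and S. Gaubert. Non-archimedean valuations of eigenvalues of matrix polynomials. \emph{Linear Algebra Appl.} 498 (2016).
\bibitem{ardila} F. Ardila, C. Klivans and L. Williams. The positive Bergman complex of an oriented matroid. \emph{European J. Combin.} 27 (2006).
\bibitem{cardin} P. T. Cardin and M. A. Teixeira. Fenichel theory for multiple time scale singular perturbation problems. \emph{SIAM J. Appl. Dyn. Syst.} 16 (2017).
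\bibitem{demmel} J. Demmel, M. Gu, S. Eisenstat, I. Slapni\v car, K. Veseli\'c and Z. Drma\v c. Computing the singular value decomposition with high relative accuracy. \emph{Linear Algebra Appl.} 299 (1999).
\bibitem{desoeuvres} A. Desoeuvres, A. Iosif, C. L\"uders, O. Radulescu, H. Rahkooy, M. Sei\ss{} and T. Sturm. Reduction of chemical reaction networks with approximate conservation laws. arXiv:2212.13474.
\bibitem{eilertsen} J. Eilertsen, S. Schnell and S. Walcher. Natural parameter conditions for singular perturbations of chemical and biochemical reaction networks. arXiv:2211.10836.
\bibitem{fenichel} N. Fenichel. Geometric singular perturbation theory for ordinary differential equations. \emph{J. Differential Equations} 31 (1979).
\bibitem{goeke} A. Goeke, S. Walcher and E. Zerz. Determining ``small parameters'' for quasi-steady state. \emph{J. Differential Equations} 259 (2015).
\bibitem{gorban} A. N. Gorban and O. Radulescu. Dynamic and static limitation in multiscale reaction networks, revisited. \emph{Adv. Chem. Eng.} 34 (2008).
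\bibitem{helminck} P. A. Helminck and Y. Ren. Generic root counts and flatness in tropical geometry. arXiv preprint, 2022.
\bibitem{hook} J. Hook. Max-plus singular values. MIMS EPrint 2014.7, University of Manchester.
\bibitem{hj} F. Horn and R. Jackson. General mass action kinetics. \emph{Arch. Rational Mech. Anal.} 47 (1972).
\bibitem{kang} H.-W. Kang and T. G. Kurtz. Separation of time-scales and model reduction for stochastic reaction networks. \emph{Ann. Appl. Probab.} 23 (2013).
\bibitem{sarantaris} K. U. Kristiansen and A. H. Sarantaris. On a tropicalization of planar polynomial ODEs with a finite number of structurally stable phase portraits. arXiv:2305.18002.
\bibitem{ks} K. U. Kristiansen and P. Szmolyan. Tropicalization and slow manifolds: A case study of the Michaelis--Menten reaction. arXiv preprint, November 2026.
\bibitem{kruff} N. Kruff, C. L\"uders, O. Radulescu, T. Sturm and S. Walcher. Algorithmic reduction of biological networks with multiple time scales. arXiv:2010.10129.
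\bibitem{maas} U. Maas and S. B. Pope. Simplifying chemical kinetics: Intrinsic low-dimensional manifolds in composition space. \emph{Combust. Flame} 88 (1992).
\bibitem{murota} K. Murota. \emph{Matrices and Matroids for Systems Analysis}. Springer, 2000.
\bibitem{noel} V. Noel, D. Grigoriev, S. Vakulenko and O. Radulescu. Tropicalization and tropical equilibration of chemical reactions. arXiv:1303.3963.
\bibitem{pedersen} M. G. Pedersen, A. M. Bersani and E. Bersani. The total quasi-steady-state approximation for fully competitive enzyme reactions. \emph{Bull. Math. Biol.} 69 (2007).
\bibitem{segel} L. A. Segel and M. Slemrod. The quasi-steady-state assumption: A case study in perturbation. \emph{SIAM Rev.} 31 (1989).
\bibitem{soliman} S. Soliman, F. Fages and O. Radulescu. A constraint solving approach to tropical equilibration and model reduction. arXiv:1401.6337.
\end{thebibliography}
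\end{document}
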